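# Characters of bounded modules for divergence zero vector fields on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S$ be the Lie algebra of divergence zero vector fields on a torus of dimension $N+1\ge 3$. We find the characters of all irreducible bounded $\mathcal S$-modules induced from tensor modules. Outside an explicit exceptional family, such a module is a tensor product of a hyperbolic lattice module, a level one $\widehat{sl}_N$-module and a Virasoro module of central charge $13-3N-12/N$. In the exceptional family, the character is an alternating sum of characters of exact chiral forms. On the 4-torus the simplest of these sums is an eta quotient.

## 0. Introduction.

This paper solves the character problem for the bounded modules over the Lie algebra $\mathcal S$ of divergence zero vector fields on $\mathbb T^{N+1}$, $N\ge2$. Our starting point is Billig's vertex operator construction for toroidal extended affine Lie algebras [B2].

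To build a bounded module, one induces a tensor module $T$ in one variable fewer and takes the irreducible quotient $L(T)$. Its weight spaces are finite-dimensional by [BB], [BZ], but those proofs do not give the dimensions. For the algebra of all vector fields, Billig and Futorny [BF], extending [BMZ], showed that $L(T)$ is a free field module unless it belongs to the chiral de Rham complex of [MSV]. For divergence zero fields, tensor modules were analysed in [T] and [BT]. Recently Mukherjee [M] classified the irreducible modules with finite-dimensional weight spaces over the semidirect product of $\mathcal S$ with the functions, when non-constant functions act non-trivially. To our knowledge, the characters of the $\mathcal S$-modules $L(T)$ have remained unknown.

The idea of [B2] is that, on divergence zero fields, the Heisenberg part of $\widehat{gl}_N$ is absorbed into a shifted Virasoro field. This yields irreducible modules for the extension of $\mathcal S$ by 1-forms modulo exact forms. The 1-forms act non-trivially and supply the lattice vertex operators. Here we discard them and determine what happens on $\mathcal S$ alone.

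We prove that these modules stay irreducible except when the top lies in an explicit family (Theorem 7.1), and we compute the character of every exceptional $L(T)$ (Theorem 7.2). The exceptional case has a feature that is absent for the algebra of all vector fields. The absorbed Heisenberg module becomes a Virasoro module of infinite length, so the exact chiral forms are far from irreducible. We find all their composition factors. Together, the two theorems cover every non-trivial irreducible subquotient $T$ of a tensor module. We do not address the classification of weight modules, or the case $N=1$.

Several techniques are adapted from elsewhere. Section 3 is a version of Nilsson's weighting functor [N]. The quadratic operator in section 4 is a vertex analogue of one used in [T]. Section 5 is in the spirit of inverse Hamiltonian reduction [A]. In section 6 we detect composition factors by their asymptotics, following the limiting string functions of [KR] and the almost irreducibility arguments of [AKR].

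Sections 1 and 2 recall the modules and their realization. Section 3 replaces them with graded modules over polynomial vector fields. Section 4 settles the case of non-integrable $\widehat{sl}_N$-modules, and sections 5 and 6 treat the integrable case. The main theorems are in section 7.

## 1. Divergence zero vector fields and their bounded modules.

Fix $N\ge2$. Put $d_p=t_p\,\partial/\partial t_p$ for $0\le p\le N$, and $t^r=t_1^{r_1}\cdots t_N^{r_N}$. The Lie algebra $\mathcal S$ is spanned by the vector fields
$$t_0^jt^r(a_0d_0+\dots+a_Nd_N),\qquad a_0j+a_1r_1+\dots+a_Nr_N=0,\tag{1.1}$$
where $j\in\mathbb Z$ and $r\in\mathbb Z^N$. The sign of $j$ gives a decomposition $\mathcal S=\mathcal S_-\oplus\mathcal S_0\oplus\mathcal S_+$.

A vector has *weight* $(\mu,e)$ if $d_i$ acts on it by $\mu_i$ for $i\geq1$ and $-d_0$ acts by $e$. We call $e$ the *energy*. A weight module is *bounded* if its energies lie in $\eta+\mathbb Z_{\ge0}$ for some $\eta$. Its lowest energy level is its *top*.

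Let $W$ be a finite-dimensional irreducible $sl_N$-module, $\alpha\in\mathbb C^N$ and $\eta\in\mathbb C$. The tensor module $T(W,\alpha,\eta)=\bigoplus_{\mu\in\alpha+\mathbb Z^N}t^\mu\otimes W$ is the $\mathcal S_0$-module with the action
$$t^r\sum_{p=0}^Na_pd_p\,(t^\mu\otimes w)=t^{\mu+r}\otimes\Big(-a_0\eta+\sum_{p=1}^Na_p\mu_p+\sum_{p,s=1}^Nr_sa_pE_{sp}\Big)w .$$
For an irreducible subquotient $T$ of this module, $L(T)$ denotes the unique irreducible bounded $\mathcal S$-module with top $T$.

For $k\in\mathbb Z$, let $\Lambda^k$ be the exterior power of $\mathbb C^N$ whose degree is the residue of $k$ modulo $N$. For $n\in\mathbb Z^N$ put
$$|n|=\sum_i n_i,\qquad Q(n)=\sum_i\frac{n_i(n_i-1)}2,\qquad \eta_k=\min_{|n|=k}Q(n).$$
Thus $\eta_k=0$ exactly when $0\le k\le N$. We call $(W,\eta)$ *exceptional* if it equals $(\Lambda^k,\eta_k)$ for some $k\in\mathbb Z$.

The modules $\Omega^k(\alpha)=T(\Lambda^k,\alpha,0)$, $0\le k\le N$, form the de Rham complex. The images $d\Omega^{k-1}(\alpha)$ are irreducible, and they are the only non-trivial irreducible subquotients of its terms [T]. The tops arising from exceptional pairs are therefore
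$$T_k(\alpha)=\begin{cases}T(\Lambda^{k-1},\alpha,\eta_{k-1}),&k\le0,\\ d\Omega^{k-1}(\alpha),&1\le k\le N,\\ T(\Lambda^k,\alpha,\eta_k),&k>N.\end{cases}$$
The irreducibility of the remaining tensor modules will follow from section 7. Throughout, $P(q)=\prod_{m\ge1}(1-q^m)^{-1}$.

## 2. Free field realization and the chiral de Rham complex.

We use [K] for the calculus of fields. Consider the Weyl algebra with relations $[\beta_{i,m},\gamma^j_n]=\delta_{ij}\delta_{m,-n}$, where $1\le i,j\le N$, and the fields
$$\beta_i(z)=\sum_m\beta_{i,m}z^{-m-1},\qquad\gamma^i(z)=\sum_m\gamma^i_mz^{-m}.$$
The hyperbolic lattice module is
$$M^+_{Hyp}(\alpha)=\bigoplus_{\mu\in\alpha+\mathbb Z^N}t^\mu\otimes\mathbb C[\beta_{i,-m},\gamma^i_{-m}\mid m\ge1].$$
Here $\beta_{i,0}$ acts by $\mu_i$, and $\gamma_0$ enters only through the shifts $e^{r\gamma_0}=t^r$. In the notation of [B2], $v_i=\beta_i$, $u_i=\partial\gamma^i$ and $Y(e^{ru},z)=e^{r\gamma(z)}$.

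Let $L_{sl}(W)$ be the irreducible level one $\widehat{sl}_N$-module with top $W$. Its currents are $E_{ij}(z)=\sum E_{ij}(m)z^{-m-1}$, with the traceless part understood when $i=j$. Let $V$ be a module over the Virasoro algebra $\{L_m\}$ of central charge
$$c=13-3N-12/N .$$
It will be either an irreducible module $L_{Vir}(h)$, with highest weight vector $v_h$, or one of the Fock modules $V_k$ below. Put
$$E=L_{sl}(W)\otimes V,\qquad M(E,\alpha)=M^+_{Hyp}(\alpha)\otimes E .$$
Let $\omega(z)$ be the sum of the lattice Virasoro field, the Sugawara field and $L(z)$. Define operators $B_p(r)_j$ by
$$\sum_jB_a(r)_jz^{-j-1}=\;:\!\beta_a(z)e^{r\gamma(z)}\!:+\sum_pr_pE_{pa}(z)e^{r\gamma(z)},\qquad 1\le a\le N,$$
$$\sum_jB_0(r)_jz^{-j-2}=-:\!\omega(z)e^{r\gamma(z)}\!:-\Big(\sum_{p,s}r_p\,\partial\gamma^s(z)E_{ps}(z)-\sum_pr_p\,\partial^2\gamma^p(z)-\frac{N-1}{2Nz^2}\Big)e^{r\gamma(z)} .$$

**Theorem 2.1 ([B2], Theorem 5.4).** *The space $M(E,\alpha)$ is an $\mathcal S$-module on which the element (1.1) acts as $\sum_{p=0}^Na_pB_p(r)_j$.*

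This is the case of the cited theorem with zero finite-dimensional Lie algebra, zero cocycle and level one. We have subtracted the $k_0$-term in [B2, (5.2)], and shifted $d_0$ by a constant, as is permitted there.

For $V=L_{Vir}(h)$, the top of $M(E,\alpha)$ is $T(W,\alpha,\eta)$, where
$$\eta=h+\frac{\Omega_W}{2(N+1)}-\frac{N-1}{2N}\tag{2.1}$$
and $\Omega_W$ is the Casimir eigenvalue. In this case we write $E=E(W,\eta)$.

Now let $F$ be the Fock space of $N$ pairs of fermions $\phi^i(z)=\sum\phi^i_mz^{-m}$ and $\psi_i(z)=\sum\psi_{i,m}z^{-m-1}$. The vacuum is killed by $\phi^i_m$ for $m>0$ and by $\psi_{i,m}$ for $m\ge0$. The currents $:\!\phi^i\psi_j\!:$ generate $\widehat{gl}_N$ at level one. The component of charge $k$ is $F^k=L_{sl}(\Lambda^k)\otimes V_k$, where $V_k$ is a Heisenberg Fock module.

The embedding of [B2, Lemma 5.1], with $\sigma=1/N$, makes $V_k$ a Virasoro module of central charge $c$ and character $q^{h_k}P(q)$, where
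$$h_k=\frac{(k-1)(k-N+1)}{2N}.$$
Note that $h_j=h_k$ exactly when $j=k$ or $j=N-k$. By the computation in [B2, section 5], the action of $\mathcal S$ on $M(F^k,\alpha)$ is the restriction of the action of all vector fields constructed in [B1]. We can therefore use the following result.

**Theorem 2.2 ([BF], section 10).** *The chiral de Rham differential $\mathbf d=\sum_{i,m}\beta_{i,m}\phi^i_{-m}$ is an $\mathcal S$-homomorphism $M(F^k,\alpha)\to M(F^{k+1},\alpha)$, and $\mathbf d^2=0$.*

Since $V_k$ has the character of a Verma module, it has the same composition multiplicities. At our central charge they are as follows.

**Theorem 2.3 ([FF]).** *Every composition factor of $V_k$ is of the form $L_{Vir}(h_j)$ with $j\equiv k \pmod N$, and has multiplicity one. For $j\equiv k\pmod N$, the module $L_{Vir}(h_j)$ occurs in $V_k$ if and only if*

*(i) $|2j-N|\ge|2k-N|$, when $N$ is even or $N\mid k$;*

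*(ii) $j=k$ or $|\lfloor j/N\rfloor|>|\lfloor k/N\rfloor|$, when $N$ is odd and $N\nmid k$.*

## 3. Polynomial form of the modules.

Let $\mathcal F$ be the polynomial ring in $\beta_{i,-m}$ ($m\ge0$) and $\gamma^i_{-m}$ ($m\ge1$). It is an irreducible module for the Weyl algebra. Put
$$\mathcal M(E)=\mathcal F\otimes E,\qquad R=\mathbb C[\beta_{1,0},\dots,\beta_{N,0}].$$
For an $R$-module $Y$, let $Y(\mu)$ be its fibre at $\mu\in\mathbb C^N$. Then $M(E,\alpha)=\bigoplus_{\mu\in\alpha+\mathbb Z^N}\mathcal M(E)(\mu)$.

The operators $B_p(r)_j$ act on $\mathcal M(E)$ for all $r\in\mathbb C^N$, and they map the fibre at $\mu$ to the fibre at $\mu+r$. On each vector they depend polynomially on $r$.

Write $t_i=e^{y_i}$ for $i\geq 1$. Let $\mathfrak s$ be the Lie algebra of divergence zero fields $\sum_{p=0}^N f_pd_p$ with $f_p\in\mathbb C[t_0^{\pm1},y_1,\dots,y_N]$. It is spanned by the Taylor coefficients in $r$ of the families
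$$t_0^jt^r(r_bd_a-r_ad_b),\qquad t_0^jt^r(jd_a-r_ad_0),\qquad t^rd_0 .\tag{3.1}$$
The commutation relations of these families are polynomial identities in the exponents and in $\mu$, so they hold on $\mathcal M(E)$. Taking Taylor coefficients makes $\mathcal M(E)$ an $\mathfrak s$-module. A subspace is an $\mathfrak s$-submodule exactly when it is stable under (3.1) for all $r\in\mathbb C^N$. Likewise, $\mathbf d$ commutes with $\mathfrak s$.

We need only a few elements of $\mathfrak s$ explicitly. The element $t_0^md_i$ acts as $\beta_{i,m}$. For $i\ne j$,
$$\sum_mt_0^my_i^pd_j\,z^{-m-1}\mapsto\gamma^i(z)^p\beta_j(z)+p\,\gamma^i(z)^{p-1}E_{ij}(z).\tag{3.2}$$
For $p=1$ we call this field $J_{ij}(z)$. The vector field $y_1d_1-y_2d_2$ similarly gives
$$J(z)=\;:\!\gamma^1\beta_1\!:-:\!\gamma^2\beta_2\!:+H(z),\qquad H=E_{11}-E_{22}.$$
Finally,
$$t_0^m(d_0-my_1d_1)\mapsto-L_m+\cdots,\qquad t_0^my_2(d_0-my_1d_1)\mapsto-\sum_j\gamma^2_{m-j}L_j+\cdots,\tag{3.3}$$
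where the omitted operators act on $\mathcal F\otimes L_{sl}(W)$ and do not depend on $V$.

Extend $W$ to a $gl_N$-module with weights in $\mathbb Z^N$. Give $y_i$ and $\gamma^i$ the *degree* $\epsilon_i$, and give $d_i$ and $\beta_i$ the degree $-\epsilon_i$. Then $\mathcal M(E)$ is graded by energy and by degree $n\in\mathbb Z^N$. A different extension of $W$ shifts all degrees by some $(\delta,\dots,\delta)$, and we denote this shift by $[\delta]$.

In sections 3–6, a *module* is a graded subquotient of some $\mathcal M(E)$, and submodules are graded unless stated otherwise. Each energy level $Y_e$ of a module $Y$ is finitely generated over $R$.

**Lemma 3.1.** *Let $Y$ be a module.*

*(i) $Y_e$ is locally free on $\mathbb C^N\setminus0$. If $e\ne0$, it is locally free on $\mathbb C^N$.*

*(ii) For every $e$, there is a finite filtration of $Y$ each of whose quotients is either graded simple or zero in all energies up to $e$.*

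*(iii) A graded simple module is simple. Up to shift, it is the composition factor of some $\mathcal M(E(W,\eta))$ that contains $1\otimes W\otimes v_h$. It is either trivial or torsion-free over $R$.*

*Proof.* (i) The linear vector fields make $Y_e$ an $SL_N$-equivariant coherent sheaf, and $SL_N$ is transitive on $\mathbb C^N\setminus0$. The commuting elements $y_id_0$ satisfy $[d_j,y_id_0]=\delta_{ij}d_0$. For $e\ne0$ they define a connection on $Y_e$.

(ii) The Lie algebra $\mathfrak a\subset\mathfrak s$ of polynomial divergence zero fields in $y$ is simple and infinite-dimensional. Suppose that $Z'\subset Z$ are graded $\mathfrak a$-submodules of $Y_e$ of equal rank. Then $Z/Z'$ is supported at $0$, so it is finite-dimensional and $\mathfrak a$ kills it. Hence $Z'\supset\sum_i\beta_{i,0}Z$, and the latter has finite codimension in $Z$. Thus descending chains stabilize. Ascending chains stabilize because $R$ is Noetherian. So every energy level has finite length, which gives (ii).

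(iii) Write $\mathfrak s=\mathfrak s_-\oplus(sl_N\oplus\mathbb Cd_0)\oplus\mathfrak s_+$. Here $\mathfrak s_+$ is spanned by the homogeneous elements that lower the energy, or that preserve it and increase $|n|$. It acts locally nilpotently. In a graded simple module, the $\mathfrak s_+$-invariants form a single irreducible $gl_N$-module of a single energy, and these data determine the module. Every non-zero submodule, graded or not, meets the invariants. This proves the first two claims.

The torsion is a submodule, because each $\operatorname{ad}d_i$ is locally nilpotent on $\mathfrak s$. A torsion module lies in energy $0$ and is killed by $\mathfrak a$. If it is simple, then $W$ is trivial and $\eta=0$, so the module is trivial. ∎

In particular, composition multiplicities are well defined. For a module $Y$, consider the $\mathcal S$-module $Y_\alpha=\bigoplus_{\mu\in\alpha+\mathbb Z^N}Y(\mu)$. By Lemma 3.1(i), the functor $Y\mapsto Y_\alpha$ is exact at every weight $(\mu,e)\ne(0,0)$, and that weight space has dimension $\operatorname{rank}Y_e$.

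**Lemma 3.2.** *If $\mathcal L$ is a non-trivial simple module, then every non-zero vector of non-zero weight generates $\mathcal L_\alpha$. Hence $\mathcal L_\alpha$ has an irreducible quotient that differs from it at most in weight zero.*

*Proof.* Let $u$ have weight $(\mu,e)\neq(0,0)$, and lift it to $\tilde u\in\mathcal L_e$. For $\nu\in\mathbb C^N$, let $Z_\nu\subset\mathcal L(\nu)$ be spanned by the vectors
$$X_1(r^1)\cdots X_p(r^p)u,\qquad p\ge1,\quad r^i\in\mathbb C^N,\quad \sum r^i=\nu-\mu,$$
where the $X_i$ are families from (3.1). If $\nu\in\mu+\mathbb Z^N$, then integral $r^i$ give the same span, by Zariski density. So it suffices to prove that $Z_\nu=\mathcal L(\nu)$ for all $\nu$.

The elements of $\mathcal L$ whose class at every $\nu$ lies in $Z_\nu$ form a possibly ungraded submodule. We show that it is non-zero.

First, $X(r^0)u\ne0$ for some family $X$ and some $r^0$. If $e\ne0$, take $t^rd_0$ at $r=0$. If $\mu_a\ne0$, take the first family with $j=0$, $b\neq a$ and $r=s\epsilon_b$. It sends $\tilde u$ to $s\beta_{a,0}\tilde u+O(s^2)$, whose class at $\mu+r$ is non-zero for small $s\neq0$, by local freeness.

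Now expand $X(\nu-\mu)\tilde u=\sum_m\nu^mu_m$ in multi-index notation. The element $\sum_m\beta_0^mu_m$ has class $X(\nu-\mu)u$ at every $\nu$. It is therefore a non-zero element of our submodule, which must be all of $\mathcal L$. ∎

## 4. The non-integrable case.

Put $\theta(z)=E_{1N}(z)$ and $s(z)=\theta(z)^2=\sum s_mz^{-m-2}$. The modes of $\gamma^1$, $\beta_N$ and $\theta$ all commute. If $X_p$ is the field (3.2) with $(i,j)=(1,N)$, then
$$X_1^2-X_0X_2=s,\qquad X_1X_2-X_0X_3=2\gamma^1s.\tag{4.1}$$
Hence the modes of $s$ and $\gamma^1s$ preserve every submodule.

**Proposition 4.1.** *If $W$ is not of the form $\Lambda^k$, then $\mathcal M=\mathcal M(E(W,\eta))$ is simple, and $s(z)\neq0$ on it.*

*Proof.* Let $U\ne0$ be a submodule. Put $\sigma=s_{-2}$ and
$$U'=\{u\in\mathcal M\mid\sigma^pu\in U\text{ for }p\gg0\}.$$
The operator $\sigma$ commutes with the modes of $\beta_i$, $s$ and $\gamma^1s$, and $(\operatorname{ad}\sigma)^3$ kills the modes of $J_{ij}$. So $U'$ is stable under all of these modes. Moreover, $\sigma$ is injective on $\mathcal M/U'$.

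We claim that $U'$ is stable under $\gamma^1$. For $u\in U'$, let $x(z)$ be the image of $\gamma^1(z)u$ in $(\mathcal M/U')((z))$. Then $s(z)x(z)=0$. Every term of $s_m$ with $m>-2$ contains a factor $\theta_n$ with $n\ge0$. Sufficiently long products of such factors kill $u$, so sufficiently long products of these $s_m$ kill $x(z)$. If $x(z)\ne0$, a suitable product turns it into a series $x'(z)\ne0$ killed by all $s_m$ with $m>-2$. The equation $s(z)x'(z)=0$ then says that $\sigma$ kills the lowest coefficient of $x'(z)$, which is impossible.

Commutators with the $J_{i1}$ show that $U'$ is stable under every $\gamma^i$. It is then stable under the Weyl algebra, and also under $\widehat{sl}_N$. By the density theorem, $U'=\mathcal F\otimes L_{sl}(W)\otimes V'$ with $V'\ne0$.

Take a highest weight vector $w\in W$ and a homogeneous $0\ne l\in V'$. For large $p$,
$$\sigma^p(1\otimes w\otimes l)=1\otimes\theta_{-1}^{2p}w\otimes l\in U .$$
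This vector is non-zero, since the highest weight of $W$ takes a value greater than the level $1$ on the highest coroot. On $1\otimes E$, the non-negative modes of $J_{ij}$ act as those of $E_{ij}$. Hence $U\supset1\otimes W\otimes l$. On such vectors the first element of (3.3) acts as $-L_m$ for $m>0$. Therefore $U\supset1\otimes W\otimes v_h$.

Next consider the restricted dual $\mathcal M^*$. Let $\beta_{i,m}$, $\gamma^i_m$, $E_{ij}(m)$ and $L_m$ act on it as the transposes of $-\beta_{i,-m}$, $\gamma^i_{-m}$, $-E_{ij}(-m)$ and $L_{-m}$. Then $\mathcal M^*=\mathcal F^*\otimes L_{sl}(W^*)\otimes L_{Vir}(h)$. Here $\mathcal F^*$ is irreducible, with a vacuum $1^*$ killed by $\beta_{i,m}$ for $m\ge0$ and by $\gamma^i_m$ for $m>0$. The annihilator $U^\perp$ is stable under the fields (3.2) and under operators of the first type in (3.3), so the same argument applies to it. If $U\ne\mathcal M$, then $U^\perp$ contains $1^*\otimes W^*\otimes v_h^*$. This contradicts $U\supset1\otimes W\otimes v_h$. ∎

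## 5. Removing the free fields.

Let $\widehat{\mathcal F}=\mathcal F[\beta_{1,0}^{-1}]$. For a submodule $U\subset\mathcal M(E)$, the localization $\widehat U=U[\beta_{1,0}^{-1}]$ is again stable under $\mathfrak s$.

Put $b(z)=z\beta_1(z)$. The positive modes of $\beta_1$ are locally nilpotent. So the series $b(z)^{-1}$ and
$$\log\big(b(z)/\beta_{1,0}\big)=\sum_m\ell_mz^{-m},$$
expanded in powers of $b(z)/\beta_{1,0}-1$, are well defined fields on $\widehat{\mathcal F}$. Their modes preserve $\widehat U$.

Let $\operatorname{ev}:\widehat{\mathcal F}\otimes E\to E$ send $\beta_{1,0}$ to $1$ and all other variables to $0$. Let $\mathcal N\subset\widehat{\mathcal F}\otimes E$ be the subspace of vectors involving no $\gamma$. Define
$$\overline U=\operatorname{ev}(\widehat U\cap\mathcal N)\subset E .$$
For a degree $n$, write $\bar n=(n_2,\dots,n_N)$. Since $|n|$ is constant on $E$, the tuple $\bar n$ determines $n$ there.

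**Lemma 5.1.** *There is an invertible operator $\Theta$ on $\widehat{\mathcal F}\otimes L_{sl}(W)$ such that*

*(i) $\Theta$ commutes with all $\beta_{i,m}$, and preserves the energy and $\bar n$;*

*(ii) $\Theta\gamma^i(z)\Theta^{-1}=\gamma^i(z)+\beta_1(z)^{-1}E_{i1}(z)$ for $i\ge2$;*

*(iii) $\Theta\mathcal N=\mathcal N$, and $\operatorname{ev}\Theta=\operatorname{ev}$ on $\mathcal N$;*

*(iv) $\widehat U=\Theta(\widehat{\mathcal F}\otimes\overline U)$ for every submodule $U$.*

*Proof.* Put $S=\beta_{1,0}\exp\ell_0$ and $\Theta=\Theta_1\Theta_2$, where
$$\Theta_1=\exp\Big(\operatorname{Res}_z\sum_{i\ge2}\beta_i(z)\beta_1(z)^{-1}E_{i1}(z)\Big),$$
$$\Theta_2=S^{H(0)}\exp\Big(\sum_{m>0}\ell_{-m}H(m)\Big)\exp\Big(\sum_{m>0}\ell_mH(-m)\Big).$$
All exponents are locally nilpotent. The one in $\Theta_1$ preserves the total energy and lowers $n_1$ in $L_{sl}(W)$. Those in $\Theta_2$ lower the energy in one tensor factor, and $\ell_0$ lowers the number of $\gamma$'s.

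Property (i) is clear. Property (ii) holds because the currents $E_{i1}$, $i\ge2$, commute with each other, and $\Theta_2$ commutes with $\gamma^i$ for $i\ge2$. On $\mathcal N$ the positive modes of $\beta$ vanish, and $\operatorname{ev}$ kills the image of every exponent. This gives (iii).

By (ii), $\Theta_1^{-1}\widehat U$ is stable under $\gamma^i=\Theta_1^{-1}(\beta_1^{-1}J_{i1})\Theta_1$ for $i\ge2$. The field $\beta_i\beta_1^{-1}E_{i1}$ has charge zero for $J(z)$, so $\Theta_1$ commutes with $J(z)$. It follows that $\Theta_1^{-1}\widehat U$ is stable under $D(z)+H(z)$, where
$$D(z)=\;:\!\gamma^1(z)\beta_1(z)\!:\;=\sum_m D_mz^{-m-1}.$$
From $[D_m,b(z)]=-z^mb(z)$ we get $[D_m,S]=-\delta_{m,0}S$, and $[D_m,\ell_n]=-\delta_{m,-n}$ for $n\ne0$. Together with $[H(m),H(n)]=2m\delta_{m,-n}$, this gives
$$\Theta_2^{-1}(D_m+H(m))\Theta_2=\begin{cases}D_m,&m\ge0,\\ D_m+2m\ell_m,&m<0.\end{cases}$$
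So $\Theta^{-1}\widehat U$ is stable under $D(z)$. By the Wick formula, $:\!D(z)\beta_1(z)^{-1}\!:$ differs from $\gamma^1(z)$ by a field involving only $\beta_1$. Hence $\Theta^{-1}\widehat U$ is stable under the whole Weyl algebra and under $\beta_{1,0}^{-1}$. By the density theorem it equals $\widehat{\mathcal F}\otimes Z$ for a subspace $Z\subset E$, and (iii) gives $Z=\overline U$. ∎

For $Y=U/U'$, define the *reduced character* $\overline{\operatorname{ch}}\,Y$ to be the character of $\overline U/\overline{U'}$ with respect to the energy and $\bar n$. By Lemma 5.1, the fibre of $Y$ at $(1,0,\dots,0)$ is isomorphic, with these two gradings, to
$$\mathbb C[\beta_{i,-m},\gamma^i_{-m}\mid m\ge1]\otimes\overline U/\overline{U'} .$$
So $\overline{\operatorname{ch}}\,Y$ depends only on $Y$, and it is additive. Writing $\overline{\operatorname{ch}}_qY$ for its specialization that forgets $\bar n$, we have
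$$\sum_e(\operatorname{rank}Y_e)\,q^e=P(q)^{2N}\,\overline{\operatorname{ch}}_qY.\tag{5.1}$$

**Lemma 5.2.** *The subspace $\overline U$ is stable under the operators*

*(i) $E_{ij}(m)$, for $j\ge2$ and $i\ne j$;*

*(ii) $L_m+C_m$;*

*(iii) $G_m=\sum_jE_{21}(m-j)L_j+C'_m$.*

*Here $C_m$ and $C'_m$ act on $L_{sl}(W)$, lower the energy by $m$, and have degrees $0$ and $\epsilon_2-\epsilon_1$. They depend neither on $V$ nor on the shift.*

*Proof.* If $X$ preserves $\widehat U$, then by Lemma 5.1(iv) the operator
$$\overline X:v\mapsto\operatorname{ev}\,\Theta^{-1}X\Theta(1\otimes v)$$
preserves $\overline U$.

Take $X=J_{ij}=\gamma^i\beta_j+E_{ij}$ with $j\ge2$. The positive modes of $\beta_j$ kill $\Theta(1\otimes v)$. Its other modes commute with $\gamma^i$ and $\Theta$, and their images are killed by $\operatorname{ev}$. So $\overline X=E_{ij}$, by Lemma 5.1(iii).

By Lemma 5.1(ii), $\Theta^{-1}\gamma^2\Theta=\gamma^2-\Theta^{-1}\beta_1^{-1}E_{21}\Theta$, whence $\overline{\gamma^2_m}=-E_{21}(m)$. Since $\Theta$ commutes with the $L_j$, the elements (3.3) give (ii) and (iii). ∎

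## 6. Composition factors in the integrable case.

Let $E_k(h)=L_{sl}(\Lambda^k)\otimes L_{Vir}(h)$, graded so that $|n|=k$. Thus $E_k(h)[\delta]=E_{k+N\delta}(h)$.

In the Frenkel–Kac realization [FK],
$$L_{sl}(\Lambda^k)=\bigoplus_{|n|=k}\mathcal H\otimes w_n,$$
where $\mathcal H$ is the Fock space of the Cartan currents. One mode of $E_{ij}(z)$ sends $w_n$ to $\pm w_{n+\epsilon_i-\epsilon_j}$, and all higher modes kill $w_n$. We also write $w_n$ for $w_n\otimes v_h$, which has energy $Q(n)+h-h_k$. The *depth* of a homogeneous vector of degree $n$ is its energy minus that of $w_n$.

**Lemma 6.1.** *Let $U\subset\mathcal M(E_k(h))$ be a submodule, and fix $p\geq 0$.*

*(i) If $\overline U\ne0$, then $\overline U$ contains all homogeneous vectors of depth at most $p$ with $n_1\gg0$.*

*(ii) If $\overline U\ne E_k(h)$, then $\overline U$ contains no non-zero homogeneous vector of depth at most $p$ with $n_1\ll0$.*

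*Proof.* (i) Put $\alpha_j=\epsilon_1-\epsilon_j$ for $j\ge2$. These roots form a basis of the dual Cartan subalgebra. Consider the product $\Pi=\prod_{j\ge2}\prod_{a=1}^pE_{1j}(z_{ja})$, whose coefficients preserve $\overline U$. On vectors of degree $n$ it equals
$$\Xi(z)\,\exp\Big(\sum_{j,\,m>0}\frac{\alpha_j(-m)}m\,\pi_{j,m}\Big)\exp\Big(-\sum_{j,\,m>0}\frac{\alpha_j(m)}m\,\pi_{j,-m}\Big),$$
followed by the replacement of $w_n$ with $w_{n'}$, where $n'=n+p\sum\alpha_j$. Here $\pi_{j,m}=\sum_az_{ja}^m$, and $\Xi$ is a non-zero homogeneous Laurent polynomial. The power sums $\pi_{j,m}$ with $1\le m\le p$ are algebraically independent, and so are the $\pi_{j,-m}$.

Take a non-zero homogeneous $u\in\overline U$, and let $p$ exceed its depth. Consider the component of $u$ of maximal energy in $\mathcal H$. The terms of $\Pi u$ of lowest total degree in $z$ arise from this component, by substituting the $\pi_{j,-m}$ for suitable oscillators. These terms are non-zero and contain no oscillators. So $\overline U$ contains a vector $w_{n'}\otimes l$ with $l\ne0$.

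Now suppose $w_n\otimes l\in\overline U$. By Lemma 5.2(i), $w_{n''}\otimes l\in\overline U$ whenever $n''_1\ge n_1$. Apply $\Pi$ to these vectors and use the independence of the $\pi_{j,m}$. We obtain
$$\mathcal H_{\le p}\otimes w_{n'}\otimes l\subset\overline U\qquad\text{whenever } n'_1\ge n_1+p(N-1).\tag{6.1}$$
Let $V'\neq0$ be the space of all $l$ such that $w_n\otimes l\in\overline U$ for $n_1\gg0$. By (6.1) and Lemma 5.2(ii), $V'$ is stable under every $L_m$. So $V'=L_{Vir}(h)$, and (6.1) gives (i).

(ii) The restricted dual of $E_k(h)$ has the same form, with degrees negated. The annihilator of $\overline U$ is stable under operators of types (i) and (ii) of Lemma 5.2. These are the only operators used above, so part (i) applies to the annihilator. ∎

Let $K_k=\mathbf d\,\mathcal M(F^{k-1})\subset\mathcal M(F^k)$ be the module of exact chiral forms. Define $\kappa_k(q)$ by
$$\sum_{k\in\mathbb Z}\kappa_k(q)\,x^{k-1}=\Phi(x):=(1+x)^{N-1}\prod_{m\ge1}(1+xq^m)^N(1+x^{-1}q^m)^N.\tag{6.2}$$

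**Lemma 6.2.** *We have $\overline{K_k}=\phi^1_0F^{k-1}$ and $\overline{\operatorname{ch}}_qK_k=\kappa_k$. Apart from trivial factors, the composition factors of $\mathcal M(F^k)$ are those of $K_k$ together with those of $K_{k+1}$.*

*Proof.* The differential preserves $\mathcal N$, and $\operatorname{ev}\mathbf d=\phi_0^1\operatorname{ev}$ there. Hence, in $F^k$,
$$\operatorname{im}\phi^1_0\subset\overline{K_k}\subset\overline{\ker\mathbf d}\subset\ker\phi^1_0=\operatorname{im}\phi^1_0 .$$
So the cohomology has rank zero, and all its composition factors are trivial. The series (6.2) is the character of $F$ with the oscillator $\phi^1_0$ omitted. ∎

Note that $w_n\in F^k$ lies in $\overline{K_k}$ exactly when $n_1\ge1$. We say that $E_k(h)$ has a *cut* between $m$ and $m+1$ if $h=h_{k-Nm}$.

**Lemma 6.3.** *Let $U\subset\mathcal M(E_k(h))$ be a submodule with $w_n\in\overline U$. Then $w_{n'}\in\overline U$ if $n'_1\ge n_1$. The same holds if $n_1'=n_1-1$ and there is no cut between $n_1'$ and $n_1$.*

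*Proof.* The first claim follows from Lemma 5.2(i). For the second, we may take $n'=n-\epsilon_1+\epsilon_2$ and, after a shift, $n_1=1$. Choose $m$ with $E_{21}(m)w_n=\pm w_{n'}$. Only the term $j=0$ of the sum in $G_m$ survives on $w_n$, so
$$G_mw_n=(\pm h+c_n)\,w_{n'},$$
where $c_n$ does not depend on $h$. The same formula holds in $F^k$ with $h=h_k$. There $w_n\in\overline{K_k}$ and $w_{n'}\notin\overline{K_k}$, so the coefficient vanishes at $h=h_k$. It therefore equals $\pm(h-h_k)$. ∎

**Corollary 6.4.** *If $E_k(h)$ has no cut, then $\mathcal M(E_k(h))$ is simple.*

*Proof.* A submodule $U\ne0$ is torsion-free, so $\overline U\ne0$. By Lemmas 6.1(i) and 6.3, $\overline U$ contains every $w_n$. By Lemma 6.1(ii), $\overline U=E_k(h)$. The quotient by $U$ is then torsion, so it lies in energy $0$ and is killed by $\beta_{1,1}$. Since $\beta_{1,1}$ is surjective on $\mathcal M(E_k(h))$, the quotient is zero. ∎

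The term of $\overline{\operatorname{ch}}\,\mathcal M(E_k(h))$ corresponding to $w_n$ has coefficient one. It thus belongs to a unique composition factor, and we say that this factor *contains* $w_n$. The cuts divide $\mathbb Z$ into intervals. By Lemma 6.3, the factor containing $w_n$ depends only on the interval in which $n_1$ lies. Let $\mathcal L^+$ and $\mathcal L^-$ be the factors for the intervals that are unbounded above and below, respectively.

We attach two indices to a simple module $\mathcal L$. Let $e(\bar n)$ be the least energy occurring with $\bar n$ in $\overline{\operatorname{ch}}\,\mathcal L$. We write $i_+(\mathcal L)=k$ if
$$e(\bar n)-Q(k-|\bar n|,\bar n)$$
is a finite constant for all $\bar n$ with $|\bar n|\ll0$. We write $i_-(\mathcal L)=k$ if the same holds for $|\bar n|\gg0$. The identity
$$Q(k'-|\bar n|,\bar n)-Q(k-|\bar n|,\bar n)=(k-k')|\bar n|+\text{const}\tag{6.3}$$
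shows that each index is unique when it exists. The shift $[\delta]$ adds $N\delta$ to both indices. In $\mathcal M(E_k(h))$ we have $i_+(\mathcal L^+)=k=i_-(\mathcal L^-)$.

Now put $\mathcal M_j=\mathcal M(E_j(h_j))$. Let $\mathcal L_j$ be its composition factor containing the $w_n$ with $n_1=1$, and let
$$\Delta=\{j\in\mathbb Z\mid j>N/2,\ N\mid2j\}.$$
Since $N\ge2$, the integers $j$ and $N+1-j$ never both lie in $\Delta$.

**Lemma 6.5.** *(i) $\mathcal L_j$ is the factor of $\mathcal M_{j-1}$ containing the $w_n$ with $n_1=0$. It is not the factor of $\mathcal M_j$ containing those with $n_1=0$.*

*(ii) If $j\notin\Delta$, then $\mathcal L_j$ is the factor $\mathcal L^+$ of $\mathcal M_j$. If $N+1-j\notin\Delta$, then it is the factor $\mathcal L^-$ of $\mathcal M_{j-1}$.*

*(iii) The pair $(i_+,i_-)$ for $\mathcal L_j$ is $(j+1,j-1)$ if $j\in\Delta$, it is $(j,j-2)$ if $N+1-j\in\Delta$, and it is $(j,j-1)$ otherwise.*

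*Proof.* (i) Let $|\bar n|=j-1$. The term with this $\bar n$ and energy $Q(1,\bar n)=Q(0,\bar n)$ has coefficient one in each of the reduced characters of $\mathcal M(F^j)$, $K_j$ and $\mathcal M(F^{j-1})$. In the first and the last of these, it comes from the subquotients $\mathcal M_j$ and $\mathcal M_{j-1}$. Since $K_j$ is a submodule of the first and a quotient of the last, the corresponding factors coincide. The second claim holds because $w_n\notin\overline{K_j}$ for $n_1=0$.

(ii) The module $E_j(h_j)$ has a cut between $0$ and $1$. The only other possible cut is between $\delta$ and $\delta+1$, where $\delta=(2j-N)/N$, and it exists when $\delta$ is an integer. It lies above the first cut exactly when $j\in\Delta$, and below it exactly when $N-j\in\Delta$. Together with (i), this gives (ii).

(iii) By (ii), it remains to find $i_+(\mathcal L_j)$ and $i_-(\mathcal L_{N+1-j})$ for $j\in\Delta$. In this case $\mathcal M_j=\mathcal M_{N-j}[\delta]$, and $1$ and $\delta$ lie in the same interval for $\mathcal M_j$. So (i) gives $\mathcal L_j\cong\mathcal L_{N+1-j}[\delta]$. Therefore
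$$i_+(\mathcal L_j)=N+1-j+N\delta=j+1,\qquad i_-(\mathcal L_{N+1-j})=j-1-N\delta=N-1-j.\qquad∎$$

**Lemma 6.6.** *Every non-trivial composition factor of $\mathcal M(E_k(h))$ has both indices, and*
$$i_-\le k\le i_+\le i_-+2 .$$
*Counted with multiplicity, $\mathcal L^+$ is the only factor with $i_+=k$, and $\mathcal L^-$ is the only factor with $i_-=k$.*

*Proof.* We have $s(z)=(\phi^1(z)\psi_N(z))^2=0$ on $\mathcal M(E_k(h))$. By (4.1), this is an identity in the action of $\mathfrak s$, so it holds on any factor $\mathcal L$. By Lemma 3.1(iii) and Proposition 4.1, $\mathcal L$ is a factor of some $\mathcal M(E_{k'}(h'))$ and has positive rank in its lowest energy. The lowest level of $E_{k'}(h')$ is spanned by vectors $w_n$, so $\mathcal L$ contains one of them.

If $E_{k'}(h')$ has no cut, then $i_+=i_-=k'$. Otherwise the interval of $\mathcal L$ is adjacent to a cut, and $\mathcal L$ is a shift of some $\mathcal L_j$. In both cases the indices exist and $i_+\le i_-+2$.

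Since depths in $E_k(h)$ are non-negative, (6.3) gives $i_-\le k\le i_+$.

Suppose that $\mathcal L=U/U'$ has $i_+=k$. Then it has terms of bounded depth with $n_1\to+\infty$. Lemma 6.1(i) forces $\overline{U'}=0$ and shows that $w_n\in\overline U$ for $n_1\gg0$. So $\mathcal L=\mathcal L^+$, and this factor occurs once. If $i_-=k$, then Lemma 6.1(ii) forces $\overline U=E_k(h)$ and $w_n\notin\overline{U'}$ for $n_1\ll0$. So $\mathcal L=\mathcal L^-$. ∎

Put $a_j(q)=\overline{\operatorname{ch}}_q\mathcal L_j$, and define
$$\rho(j)=\begin{cases}|2j-N-1|,&N\text{ even},\\ \big|\lfloor (j-1)/N\rfloor\big|,&N\text{ odd}.\end{cases}$$

**Proposition 6.7.** *Up to shifts, the non-trivial composition factors of $K_k$ are $\mathcal L_k$ and the $\mathcal L_j$ with $j\equiv k\pmod N$ and $\rho(j)>\rho(k)$, each index contributing once. Hence*
$$\kappa_k=a_k+\sum_{j\equiv k,\ \rho(j)>\rho(k)}a_j.\tag{6.4}$$

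*Proof.* The module $K_k$ is a submodule of $\mathcal M(F^k)$ and a quotient of $\mathcal M(F^{k-1})$. By Lemma 6.6, its non-trivial factors have $i_+\ge k$ and $i_-\le k-1$. Each of them therefore has either $i_+=k$ or $(i_+,i_-)=(k+1,k-1)$. We count the two kinds separately. All $j$ below are congruent to $k$ modulo $N$.

The factors of $K_{k+1}$ have $i_+>k$. By Lemma 6.2, all factors of $\mathcal M(F^k)$ with $i_+=k$ thus lie in $K_k$. By Lemma 6.6, there is one of them for each composition factor of $V_k$. Such a factor is uniquely written as $L_{Vir}(h_j)$ with $j\notin\Delta$, and by Lemma 6.5(ii) it contributes a shift of $\mathcal L_j$.

Similarly, all factors of $\mathcal M(F^{k-1})$ with $i_-=k-1$ lie in $K_k$, and there is one for each composition factor of $V_{k-1}$. Write the latter as $L_{Vir}(h_{j-1})$ with $N+1-j\notin\Delta$. It contributes a shift of $\mathcal L_j$. By Lemma 6.5(iii), this shift has $i_+=k+1$ exactly when $j\in\Delta$.

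So the index $j$ contributes with multiplicity
$$[V_k:L_{Vir}(h_j)]\quad\text{if }j\notin\Delta,\qquad [V_{k-1}:L_{Vir}(h_{j-1})]\quad\text{if }j\in\Delta .$$
It remains to apply Theorem 2.3.

Let $N$ be even, and put $x=2j-N$ and $x'=2k-N$. Then $4\mid x+x'$. The index $j$ contributes when
$$(x-x')(x+x')\ge0\quad(j\notin\Delta),\qquad (x-x')(x+x'-4)\ge0\quad(j\in\Delta).$$
The asserted condition is $(x-x')(x+x'-2)\ge0$. It can differ from the first only if $x'=-x<0$, which forces $j\in\Delta$. It can differ from the second only if $x+x'=4$ and $x<2$, which forces $j\notin\Delta$.

Let $N$ be odd. If $N\nmid k$, or if $j\in\Delta$, the assertion is Theorem 2.3(ii). In the remaining case, $k=m'N$ and $j=mN$ with $m\le0$. The condition $|2m-1|\ge|2m'-1|$ then holds exactly when $m=m'$ or $|m-1|>|m'-1|$. ∎

## 7. Irreducible bounded modules and their characters.

**Theorem 7.1.** *Let $N\ge2$ and $\alpha\in\mathbb C^N$. Let $W$ be a finite-dimensional irreducible $sl_N$-module, and let $h$ and $\eta$ be related by (2.1). The $\mathcal S$-module*
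$$M^+_{Hyp}(\alpha)\otimes L_{sl}(W)\otimes L_{Vir}(h)$$
*is irreducible if and only if $(W,\eta)$ is not exceptional. In that case it is isomorphic to $L(T(W,\alpha,\eta))$, and for every $\mu\in\alpha+\mathbb Z^N$,*
$$\sum_e\dim L(T(W,\alpha,\eta))_{\mu,e}\;q^e=q^{-\frac{N-1}{2N}}\,P(q)^{2N}\,\operatorname{ch}_qL_{sl}(W)\,\operatorname{ch}_qL_{Vir}(h).$$

Here $\operatorname{ch}_q$ is the trace of $q^{L_0}$. The last two factors are known from [KT] and [FF].

*Proof.* For $W=\Lambda^k$ we have $E(W,\eta)=E_k(h)$, and $h=h_j$ is equivalent to $\eta=\eta_j$ for $j\equiv k \pmod N$. So $E_k(h)$ has a cut exactly when $(W,\eta)$ is exceptional.

If $(W,\eta)$ is not exceptional, then $\mathcal M(E(W,\eta))$ is simple, by Proposition 4.1 and Corollary 6.4. The element $t_0^{-1}d_1$ acts injectively on $M(E,\alpha)$, so every non-zero submodule contains a vector of non-zero weight. By Lemma 3.2, $M(E,\alpha)$ is irreducible.

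If $(W,\eta)$ is exceptional, then $\mathcal M(E(W,\eta))$ is a shift of some $\mathcal M_j$. By Lemma 6.5(i), it has at least two non-trivial composition factors. Hence $M(E,\alpha)$ is reducible. ∎

**Theorem 7.2.** *Let $N\ge2$, $k\in\mathbb Z$ and $\mu\in\alpha+\mathbb Z^N$. Then*
$$\sum_e\dim L(T_k(\alpha))_{\mu,e}\;q^e=P(q)^{2N}a_k(q),$$
*except that the constant term is $0$ when $\mu=0$ and $1\le k\le N$. The series $a_k$ is expressed through the coefficients $\kappa_j$ of (6.2) as follows.*

*(i) If $N$ is even, then*
$$a_k=\kappa_k-\kappa_{k^*},$$
*where $k^*$ follows $k$ when its residue class modulo $N$ is ordered by increasing $|2j-N-1|$.*

*(ii) If $N$ is odd and $k=k_0+mN$ with $1\le k_0\le N$, then*
$$a_k=\kappa_k+\sum_{|m'|>|m|}(-1)^{m'-m}\kappa_{k_0+m'N}.$$

*Proof.* By Lemma 3.2, $(\mathcal L_k)_\alpha$ has an irreducible quotient, whose multiplicities at non-zero weights are given by (5.1). Its top is irreducible over $\mathcal S_0$. We show that this top is $T_k(\alpha)$.

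Let $1\le k\le N$. In energy $0$, the space $\overline{K_k}$ is spanned by vectors $w_n$ with $n_1=1$, and all of these belong to $\mathcal L_k$. In energy $0$, the operator $\mathbf d$ is the de Rham differential. So the top agrees with $d\Omega^{k-1}(\alpha)$ up to trivial composition factors, and hence is isomorphic to it. This module has no vectors of weight zero, which accounts for the exception in the statement.

Now let $j=mN+p$ with $0\le p<N$, and suppose $j\notin[0,N]$. The lowest level of $E_j(h_j)$ has energy $\eta_j>0$. It is spanned by vectors $w_n$ with $n_1=m$ or, if $p>0$, with $n_1=m+1$. A second cut exists only for $p=0$ or $p=N/2$. It then lies between $\delta$ and $\delta+1$, with $\delta=2m-1$ or $\delta=2m$ respectively. So all these values of $n_1$ lie in the interval containing $1$ if $j>N$, and in the interval containing $0$ if $j<0$. The whole lowest level of $\mathcal M_j$ thus belongs to $\mathcal L_j$ in the first case, and to $\mathcal L_{j+1}$ in the second. This identifies the top for $k>N$ and for $k\le0$.

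It remains to invert (6.4). All sums converge $q$-adically, since $a_j$ and $\kappa_j$ are divisible by $q^{\eta_j}$.

For even $N$, the function $\rho$ is injective on each residue class, and (i) follows.

For odd $N$, the function $\rho$ takes the value $0$ once and each positive value twice on each class. Within the class of $k$, put $A_p=\sum_{\rho(j)\ge p}a_j$. Then (6.4) gives
$$\kappa_k=a_k+A_{\rho(k)+1},\qquad\sum_{\rho(j)=p}\kappa_j=A_p+A_{p+1}\quad(p\ge1).$$
Solving the second system for $A_{\rho(k)+1}$ gives (ii). ∎

We close with the modules whose tops are exact differential forms. For odd $N$ and $1\le k\le N$, part (ii) reads $a_k=\sum_m(-1)^m\kappa_{k+mN}$. This is the finite sum
$$a_k=\frac1N\sum_{\zeta^N=-1}\zeta^{1-k}\,\Phi(\zeta).$$
For $N=3$, the root $\zeta=-1$ contributes zero. For the other two roots,
$$(1+\zeta q^m)(1+\zeta^{-1}q^m)=\frac{1-q^{3m}}{1-q^m},$$
so the sum collapses to a single product.

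**Corollary 7.3.** *On the 4-dimensional torus, for $k=1,2,3$ and $0\ne\mu\in\alpha+\mathbb Z^3$,*
$$\sum_e\dim L\big(d\Omega^{k-1}(\alpha)\big)_{\mu,e}\;q^e=\binom2{k-1}\prod_{m\ge1}\frac{(1-q^{3m})^3}{(1-q^m)^9}.$$

The product is a quotient of Dedekind eta functions of weight $-3$, and it expands as $1+9q+54q^2+252q^3+\cdots$.
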